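# A short computation of the fundamental group of a split real Kac–Moody group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harring and Köhl showed that the fundamental group of an algebraically simply connected split real Kac–Moody group can be read off from its Dynkin diagram. Their theorem has two topological hypotheses, which are known to hold in the symmetrizable case. We give a short proof that works for every generalized Cartan matrix and assumes neither hypothesis. Its main ingredient is a one-line identity for the Gauss decomposition.

## 1. Introduction

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I=\{1,\dots,n\}$ and $a_{ij}=\alpha_j(\alpha_i^\vee)$. Let $G$ be the associated algebraically simply connected split real Kac–Moody group, with the Kac–Peterson topology. Let $K$ be the fixed group of its Cartan–Chevalley involution.

Form the graph on $I$ in which $i$ and $j$ are joined when $a_{ij}$ and $a_{ji}$ are both odd. Following [HK], call a connected component of this graph

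- *red* if it contains a vertex $j$ such that, for some $i\in I$, $a_{ij}$ is odd and $a_{ji}$ is even;
- *green* if it is not red and has only one vertex;
- *blue* otherwise.

Let $n(g)$ and $n(b)$ be the numbers of green and blue components. Let $z_i\in\pi_1(G)$ be the class of the circle $\mathrm{SO}(2)$ in the $i$-th fundamental subgroup $\mathrm{SL}_2(\mathbb R)$.

**Theorem.** *For every generalized Cartan matrix,*
$$\pi_1(G)\cong \mathbb Z^{n(g)}\times C_2^{\,n(b)}.$$
*More precisely, $z_i=z_J$ depends only on the component $J$ containing $i$, and $\pi_1(G)$ is the direct product of the cyclic groups $\langle z_J\rangle$. The order of $z_J$ is $1$, $\infty$ or $2$ according as $J$ is red, green or blue.*

### Previous results

In finite type the answer is classical, and Wiggerman [Wi] gave presentations for the fundamental groups of real flag manifolds.

The formula above is the main theorem of Harring and Köhl [HK]. They prove it for irreducible diagrams under two hypotheses: the Bruhat decompositions of the flag varieties are CW decompositions, and $K\hookrightarrow G$ is a weak homotopy equivalence. Their appendices verify both for symmetrizable matrices. I know of no other proof in this generality; the later paper [Kö] builds on this one. It has three parts.

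1. The CW property is derived from the theory of topological twin buildings [HKM]. This requires continuity of the Gauss decomposition, which was stated in [KP1, Theorem 4(a)] and proved for two-spherical groups in [HKM, Proposition 7.31]. Grüning and Köhl [HK, Appendix B] deduce the symmetrizable case by embedding $G$ in a simply laced group.
2. The weak equivalence, due to Hartnick and Köhl [HK, Appendix A], uses the topological Iwasawa decomposition of a central quotient of $G$ [FHHK], a colimit description of the unipotent subgroup, and a fibration theorem of Palais.
3. The group $\pi_1(K)$ is computed first for simply laced diagrams, using the spin covers of [GHKW]. The general case follows by comparing coverings of partial flag varieties.

### What is new

We work directly with the map $G\to G/B$, where $B$ is the Borel subgroup, and use none of the results in 1–3.

- Identity (3) below proves continuity of the Gauss decomposition by a short induction, for all generalized Cartan matrices.
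- This shows that $G\to G/B$ is a fibre bundle. It also identifies the unipotent subgroup with an open subset of $G/B$, which can be contracted by rescaling coordinates.
- Hence $\pi_1(G)$ is the kernel of an explicit homomorphism $\pi_1(G/B)\to\{\pm1\}^n$. We compute this kernel directly, without $K$, spin covers or partial flag varieties.

Since the Theorem has no hypotheses, it contains both the conditional and the symmetrizable statement of [HK]. As a by-product, the Iwasawa decomposition of $G$ is a homeomorphism (§7). This was left open in [HK, §1].

Several ideas are borrowed, though we prove what we use. The parametrization of Bruhat cells goes back to Steinberg [St] and Kac–Peterson [KP2]. The presentation (4) is derived as in [Wi] and [HK]. Contracting the unipotent group by a dominant one-parameter subgroup is the idea of [Ku, Proposition 7.4.17]. Moving rank one elements through a Gauss decomposition is a familiar device for Chevalley groups over local rings.

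## 2. Standard facts

We use the following textbook facts, which hold for every generalized Cartan matrix. See [KP2], [Ma, Chapter 7] and [AB, Chapters 6 and 8]; the decompositions are also summarized in [MM, §2]. Write $T$ for the standard torus, $W$ for the Weyl group, and $U^\pm$ for the groups generated by the positive and negative real root groups. Put $B=T\ltimes U^+$.

**(F1) Generators.** The group $G$ is generated by the images $G_i$ of homomorphisms $\varphi_i:\mathrm{SL}_2(\mathbb R)\to G$. Put
$$y_i(r)=\varphi_i\begin{pmatrix}1&0\\ r&1\end{pmatrix},\qquad h_i(t)=\varphi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad s_i=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The map $(t_i)\mapsto\prod h_i(t_i)$ is a group isomorphism $(\mathbb R^\times)^n\to T$, and
$$h_i(t)\,\varphi_j\begin{pmatrix}a&b\\c&d\end{pmatrix}h_i(t)^{-1}=\varphi_j\begin{pmatrix}a&t^{a_{ij}}b\\t^{-a_{ij}}c&d\end{pmatrix}.$$
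The Cartan–Chevalley involution $\theta$ acts on each $G_i$ by inverse transpose and interchanges $U^+$ and $U^-$.

**(F2) Bruhat decomposition.** The $s_i$ represent the simple reflections, and $G=\bigsqcup_{w\in W}BwB$. The set $Bs_iB\cdot BwB$ lies in $BwB\cup Bs_iwB$, and equals $Bs_iwB$ if $\ell(s_iw)>\ell(w)$. The subgroup $P_i=B\sqcup Bs_iB$ equals $G_iB$, and $\varphi_i^{-1}(B)$ is the upper triangular group. Thus $P_i/B$ is the real projective line as a set, and $P_i=y_i(\mathbb R)B\sqcup s_iB$.

**(F3) Birkhoff and Levi decompositions.** We have $G=\bigsqcup_{w\in W}U^-wB$ and $U^-\cap B=1$. Moreover $U^-=R_i\rtimes y_i(\mathbb R)$, where $R_i=U^-\cap s_iU^-s_i^{-1}$ is normalized by $G_i$.

**(F4) Highest weight modules.** For dominant integral $\lambda$, the group $G$ acts on the real irreducible module $L(\lambda)$, with highest weight vector $v_\lambda$. Under $\varphi_i$ this module is a sum of finite-dimensional polynomial representations, which integrate the Chevalley generators $e_i,f_i$. The group $U^+$ fixes $v_\lambda$, and $h_i(t)v_\lambda=t^{\lambda(\alpha_i^\vee)}v_\lambda$. For $u\in U^-$, the operator $u-1$ strictly lowers weights. A representative of $w\in W$ sends vectors of weight $\mu$ to vectors of weight $w\mu$.

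About the topology of $G$ we use only its basic description. The Appendix checks it against the definition in [HK].

**(F5) Topology.** The group $G$ is a topological group. A subset is open if and only if its preimage is open under every *product map*
$$\mathrm{SL}_2(\mathbb R)^m\to G,\qquad (g_1,\dots,g_m)\mapsto\varphi_{i_1}(g_1)\cdots\varphi_{i_m}(g_m).$$

By (F5), $\theta$ is continuous. So is every matrix coefficient of $L(\lambda)$, because its composite with a product map is a polynomial.

Choose $\rho$ with $\rho(\alpha_i^\vee)=1$ for all $i$, and put $V=L(\rho)$ and $v=v_\rho$. Let $\Delta(g)$ be the coefficient of $v$ in the weight decomposition of $gv$. The vectors $v,f_iv$ span the standard representation of the $i$-th $\mathrm{SL}_2(\mathbb R)$. So (F4) gives
$$\Delta(ugb)=\Delta(g)\Delta(b)\quad(u\in U^-,\ b\in B),\qquad \Delta\Big(\varphi_i\begin{pmatrix}a&*\\ *&*\end{pmatrix}\Big)=a. \tag{1}$$

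We have $w\rho\ne\rho$ for $w\neq1$ [Ka, Proposition 3.12]. The Bruhat and Birkhoff decompositions therefore give
$$B=\{g: gv\in\mathbb Rv\},\qquad \Omega:=U^-B=\{g:\Delta(g)\ne0\}. \tag{2}$$
Hence $B$ is closed and $\Omega$ is open. It follows that $X:=G/B$ is Hausdorff and that $O:=\Omega/B$ is open in $X$.

## 3. The Gauss decomposition is continuous

For $g\in\Omega$, let $\nu(g)$ be the unique element of $U^-$ with $g\in\nu(g)B$.

**Lemma 1.** *The map $\nu:\Omega\to U^-$ is continuous. Consequently $u\mapsto uB$ is a homeomorphism $U^-\to O$, and $G\to X$ is a fibre bundle with fibre $B$.*

*Proof.* The function $r_i(g)=\Delta(s_ig)/\Delta(g)$ is continuous on $\Omega$. By (F3), any $g\in\Omega$ can be written as $g=u\,y_i(r)\,b$ with $u\in R_i$ and $b\in B$. Since $s_ius_i^{-1}\in U^-$, formula (1) gives
$$\Delta(s_ig)=\Delta(s_iy_i(r))\,\Delta(b)=r\,\Delta(g).$$
So $r=r_i(g)$ and $u=\nu(g)\,y_i(-r_i(g))$.

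Let $\gamma,\gamma'\in G_i$, and suppose that $g'=\gamma g\gamma'$ also lies in $\Omega$. Then $g'\in u'P_i$, where $u'=\gamma u\gamma^{-1}\in R_i$. Since $\Delta$ vanishes on $u's_iB$, we have $g'\in u'y_i(r')B$ for some $r'$. By the previous paragraph, $r'=r_i(g')$. Therefore
$$\boxed{\ \nu(\gamma g\gamma')=\gamma\;\nu(g)\;y_i\big(-r_i(g)\big)\;\gamma^{-1}\;y_i\big(r_i(\gamma g\gamma')\big).\ } \tag{3}$$

Now let $Q$ be a topological space, and let $F=\gamma_1\cdots\gamma_m$ be a pointwise product of continuous maps $\gamma_k:Q\to G_{i_k}$. Suppose that $F(q_0)\in\Omega$. By (F5), and because $\Omega$ is open, it suffices to show that $\nu\circ F$ is continuous near $q_0$.

Multiplying $F$ by constants gives another map of the same form, and $\nu(ugb)=u\,\nu(g)$ for $u\in U^-$ and $b\in B$. So we may assume that $F(q_0)=1$. Define
$$F_{m+1}=1,\qquad F_k(q)=\gamma_k(q)\,F_{k+1}(q)\,\gamma_k(q_0)^{-1}\quad(k=m,\dots,1).$$
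Then $F_1(q)=F(q)F(q_0)^{-1}=F(q)$. Each $F_k$ is continuous and $F_k(q_0)=1$, so all the $F_k$ take values in $\Omega$ on some neighbourhood of $q_0$. On that neighbourhood, (3) shows that $\nu\circ F_k$ is continuous if $\nu\circ F_{k+1}$ is. By descending induction, $\nu\circ F$ is continuous there.

Thus $\nu$ induces a continuous inverse $O\to U^-$ of $u\mapsto uB$. The map $g\mapsto(gB,\nu(g)^{-1}g)$ trivializes $G\to X$ over $O$, and the translates of $O$ cover $X$. ∎

## 4. The flag variety

Put
$$k_i(t)=\varphi_i\begin{pmatrix}\cos\pi t&-\sin\pi t\\ \sin\pi t&\cos\pi t\end{pmatrix},\qquad \varepsilon_{ij}=(-1)^{a_{ij}}.$$
Since $k_i(1)=h_i(-1)\in B$, the path $t\mapsto k_i(t)B$, $0\le t\le1$, is a loop in $X$. Call its class $x_i$.

**Lemma 2.** *The sets $BwB/B$ are the cells of a CW structure on $X$. Its $l$-skeleton is the compact set*
$$X_l=\bigcup_{i_1,\dots,i_l\in I}G_{i_1}\cdots G_{i_l}B/B,$$
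*and*
$$\pi_1(X)=\big\langle\, x_1,\dots,x_n \ \big|\ x_i^{-1}x_jx_i=x_j^{\varepsilon_{ij}}\ \ (i\ne j)\,\big\rangle. \tag{4}$$

*Proof.* By (F2), $G_{i_1}\cdots G_{i_l}B=P_{i_1}\cdots P_{i_l}B$, and so $X_l=\bigcup_{\ell(w)\le l}BwB/B$. For each $w$, fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$ and define
$$\chi_w:[0,1]^l\to X_l,\qquad \chi_w(t_1,\dots,t_l)=k_{i_1}(t_1)\cdots k_{i_l}(t_l)B.$$
On the boundary of the cube some factor lies in $B$, so the boundary maps into $X_{l-1}$.

We claim that the open cube maps bijectively onto $BwB/B$. Write $i=i_1$ and $w=s_iw'$. The elements $k_i(t)$, $0<t<1$, represent each point of $Bs_iB/B$ exactly once. Hence
$$BwB=Bs_iB\cdot Bw'B=\bigcup_{0<t<1}k_i(t)\,Bw'B.$$
This union is disjoint: for $t\ne t'$ we have $k_i(t')^{-1}k_i(t)\in Bs_iB$, and $Bs_iB\cdot Bw'B=BwB$ misses $Bw'B$. The claim follows by induction on $l$.

The map $\chi_w$ is closed, since $X$ is Hausdorff, and the open cube is the full preimage of $BwB/B$. So the bijection is a homeomorphism. Each $X_l$ is the union of the images of finitely many cubes, and is therefore a finite CW complex. Every product map, followed by $G\to X$, lands in some $X_l$. By (F5), a subset of $X$ is thus closed whenever it meets every $X_l$ in a closed set. So $X$ is a CW complex [Ha, Proposition A.2].

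There is one $0$-cell, and the $1$-cells are the loops $x_i$. The $2$-cells are the squares $(s,t)\mapsto k_i(s)k_j(t)B$ with $i\ne j$. The sides $t=0$ and $t=1$ both trace $x_i$, and the side $s=0$ traces $x_j$. By (F1), the side $s=1$ is
$$h_i(-1)k_j(t)B=k_j(\varepsilon_{ij}t)B.$$
This traces $x_j^{\varepsilon_{ij}}$, because $k_j(-t)B=k_j(1-t)B$. The square therefore gives the relation $x_ix_j^{\varepsilon_{ij}}=x_jx_i$. The pairs $(i,j)$ and $(j,i)$ describe the same cell only when $a_{ij}=a_{ji}=0$, and then their relations are equivalent. This proves (4). ∎

## 5. The fibre

**Lemma 3.** *The groups $U^\pm$ are contractible, and $((t_i),u)\mapsto\prod h_i(t_i)\cdot u$ is a homeomorphism $(\mathbb R^\times)^n\times U^+\to B$.*

*Proof.* The spaces $U^+$, $U^-$ and $O$ are homeomorphic, by $\theta$ and Lemma 1. We contract $O$.

Write $V=\bigoplus_{d\ge0}V_d$, where $V_d$ is the sum of the weight spaces of weights $\rho-\beta$ with $\beta$ of height $d$. Each $V_d$ is finite-dimensional, and $V_0=\mathbb Rv$. By (F4) and (2), the map $gB\mapsto[gv]$ sends $X_l$ continuously and injectively into $\mathbb P(V_0\oplus\dots\oplus V_N)$ for some $N=N(l)$. Since $X_l$ is compact, we may identify it with its image. Then $O\cap X_l$ consists of the points of $X_l$ of the form $[v+v_1+\dots+v_N]$ with $v_d\in V_d$.

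For $t>0$, let $D_t$ act on $V_d$ as multiplication by $t^d$. Conjugation by $D_t$ sends $e_i$ to $t^{-1}e_i$ and $f_i$ to $tf_i$. So $D_t$ normalizes the image of each $G_i$ in $\mathrm{GL}(V)$. It also fixes $v$, and hence preserves $X_l$. Therefore
$$H\big(t,[v+v_1+\dots+v_N]\big)=[v+tv_1+\dots+t^Nv_N]$$
is a continuous map $[0,1]\times(O\cap X_l)\to O\cap X_l$. These maps are compatible as $l$ varies. The weak topology passes to open subsets and to products with $[0,1]$, so they define a continuous map $H:[0,1]\times O\to O$. It is the identity at $t=1$ and constant at $t=0$.

Finally, $b=\prod h_i(t_i)\cdot u$ acts by the scalar $t_i$ on the highest weight vector of the $i$-th fundamental module. So $t_i$ is a matrix coefficient. Hence the $t_i$, and then $u$, depend continuously on $b$. ∎

## 6. Proof of the Theorem

By Lemma 3, $\pi_1(B)=1$ and $\pi_0(B)=\{\pm1\}^n$. The bundle of Lemma 1 gives an exact sequence [Ha, Theorem 4.41 and Proposition 4.48]
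$$1\longrightarrow\pi_1(G)\longrightarrow\pi_1(X)\overset{\partial}{\longrightarrow}\{\pm1\}^n.$$
Here $\partial$ sends a loop to the component of the end point of a lift starting at $1$. If lifts of two loops end at $b$ and $b'$, then their concatenation has a lift ending at $b'b$. So $\partial$ is a homomorphism.

The path $k_i|_{[0,1]}$ lifts $x_i$ and ends at $h_i(-1)$, so $\partial x_i$ is the $i$-th standard generator. The class $z_i$ of the loop $k_i|_{[0,2]}$ maps to $x_i^2$. We identify $\pi_1(G)$ with $\ker\partial$, so that $z_i=x_i^2$.

**Generators.** Applying (4) twice shows that each $z_i$ is central in $\pi_1(X)$. The quotient of $\pi_1(X)$ by $\langle z_1,\dots,z_n\rangle$ is generated by $n$ commuting elements of order at most $2$, and $\partial$ maps it onto $\{\pm1\}^n$. Hence
$$\pi_1(G)=\ker\partial=\langle z_1,\dots,z_n\rangle.$$

**Relations.** Suppose that $a_{ij}$ is odd. Then conjugation by $x_i$ inverts $x_j$, and so inverts the central element $z_j$. Thus $z_j^2=1$. Computing one commutator in two ways gives
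$$z_j=(x_i^{-1}x_j^{-1}x_i)\,x_j=x_i^{-1}\,(x_j^{-1}x_ix_j)=x_i^{\varepsilon_{ji}-1}.$$
So $z_j=1$ if $a_{ji}$ is even, and $z_j=z_i^{-1}=z_i$ if $a_{ji}$ is odd.

It follows that $z_j=z_J$ depends only on the component $J$ containing $j$. It also follows that $z_J=1$ if $J$ is red, and that $z_J^2=1$ if $J$ is blue.

**There are no further relations.** Let $J$ be green or blue. It suffices to find a homomorphism from $\pi_1(X)$ that kills $x_i$ for all $i\notin J$ and sends $z_J$ to an element of order $\infty$ or $2$, respectively.

Since $J$ is not red,
$$j\in J\text{ and }a_{ij}\text{ odd}\quad\Longrightarrow\quad a_{ji}\text{ odd and }i\in J. \tag{5}$$
So once we set $x_i=1$ for $i\notin J$, every relation in (4) that involves an index outside $J$ holds trivially. Only the relations with $i,j\in J$ need checking.

If $J=\{j\}$ is green, there are none, and we send $x_j$ to a generator of $\mathbb Z$.

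If $J$ is blue, we use the usual sign cocycle. On $\mathbb F_2^J$ take the bilinear form
$$\beta(u,u')=\sum_j u_ju'_j+\sum_{i<j}a_{ij}u_iu'_j,$$
and make $\mathbb F_2\times\mathbb F_2^J$ a group by
$$(c,u)(c',u')=\big(c+c'+\beta(u,u'),\ u+u'\big).$$
The element $\zeta=(1,0)$ is central of order $2$. Let $\xi_j=(0,\delta_j)$, where $\delta_j$ is the $j$-th basis vector. Then $\xi_j^2=\zeta$, so $\zeta\xi_j=\xi_j^{-1}$. By (5), $a_{ij}\equiv a_{ji}\pmod 2$ for $i,j\in J$. Hence, for all distinct $i,j\in J$,
$$\xi_i^{-1}\xi_j\xi_i=\zeta^{a_{ij}}\xi_j=\xi_j^{\varepsilon_{ij}}.$$
Thus $x_j\mapsto\xi_j$ defines the required homomorphism, which sends $z_J$ to $\zeta$. This proves the Theorem. ∎

## 7. Two by-products

Put $A=\{\prod h_i(t_i):t_i>0\}$ and $M=\{\prod h_i(\pm1)\}\subset K$. Then $B=MAU^+$.

**Corollary 4.** *Multiplication $K\times A\times U^+\to G$ is a homeomorphism. Hence $K$ is a deformation retract of $G$, and $\pi_1(K)\cong\mathbb Z^{n(g)}\times C_2^{\,n(b)}$.*

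*Proof.* We have $K\cap B\subset B\cap\theta(B)=T$, and $\theta$ inverts $T$. So $K\cap AU^+=1$, and multiplication is injective. By Lemma 3, $AU^+$ is closed in $G$, homeomorphic to $A\times U^+$, and contractible.

Let $K_l\subset K$ be the compact set of all products $k_{i_1}(t_1)\cdots k_{i_l}(t_l)m$ with $t_1,\dots,t_l\in[0,1]$ and $m\in M$. By the proof of Lemma 2, $K_lAU^+$ is the preimage of $X_l$ in $G$. So multiplication is surjective.

Since $K_l$ is compact and $AU^+$ is closed, multiplication $K_l\times AU^+\to G$ is a closed map. The inverse of multiplication is therefore continuous on each $K_lAU^+$. Every product map lands in one of these sets, so the inverse is continuous by (F5). ∎

The presentation in [HK] for partial flag varieties also holds without hypotheses.

**Corollary 5.** *For every $J\subset I$, a presentation of $\pi_1(G/P_J)$ is obtained from (4) by adding the relations $x_i=1$ for $i\in J$.*

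*Proof.* The parabolic subgroup $P_J=BW_JB$ is closed. Indeed, it is the stabilizer of $\mathbb Rv_\lambda$, where $\lambda$ is the sum of the fundamental weights indexed by $I\setminus J$.

Let $w$ run through the minimal representatives of $W/W_J$. The sets $BwP_J/P_J$ partition $G/P_J$. Each map $BwB/B\to BwP_J/P_J$ is bijective, because $BwB\cdot Bw'B=Bww'B$ for $w'\in W_J$. So the proof of Lemma 2 applies to these $\chi_w$, composed with $X\to G/P_J$.

The loops $x_i$ with $i\in J$ become constant, and the other $x_i$ are the $1$-cells. The $2$-cells give all the relations in (4), except those with $j\in J$ and those with $i\in J$ and $a_{ij}=0$. The omitted relations are trivial once the generators indexed by $J$ are set equal to $1$. ∎

## Appendix. The definition of the topology

Fact (F5) is standard; compare [KP1] and [HKM, Propositions 7.10 and 7.21]. For completeness we derive it from the definition used in [HK].

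There $G$ is the commutator subgroup of a group $\widehat G=G\rtimes T'$, where $T'$ is a complement to $T$ in a possibly larger split torus. The group $\widehat G$ carries the finest group topology $\widehat\tau$ for which the inclusions of that torus and of the real root groups are continuous. The group $G$ carries the subspace topology.

Let $\tau$ be the final topology on $G$ for the product maps. We show that $\tau=\widehat\tau|_G$.

The involution $\theta$ and all matrix coefficients are $\tau$-continuous. If $g$ and $\theta(g)$ both fix every $v_\lambda$, then $g\in U^+\cap U^-=1$, by (F4) and the purely algebraic statement (2). So continuous functions separate points, and $\tau$ is Hausdorff.

The product maps combine into a quotient map $p:Z\to(G,\tau)$, where $Z$ is a countable disjoint union of manifolds $\mathrm{SL}_2(\mathbb R)^m$. In particular $Z$ is a $k_\omega$-space. A Hausdorff quotient of a $k_\omega$-space is $k_\omega$, and a product of two quotient maps between $k_\omega$-spaces is a quotient map (see [FT]). So $p\times p$ is a quotient map. Multiplication and inversion lift to continuous maps $Z\times Z\to Z$ and $Z\to Z$. Hence $\tau$ is a group topology.

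The locally compact group $T'$ acts continuously on $Z$ by rescaling off-diagonal entries, and hence acts continuously on $(G,\tau)$. So $(G,\tau)\rtimes T'$ is a topological group into which the torus and the root groups map continuously. This gives $\tau\subset\widehat\tau|_G$.

Conversely, each $\varphi_i$ is $\widehat\tau$-continuous, by the Gauss decomposition in $\mathrm{SL}_2(\mathbb R)$ near the identity. So every product map is $\widehat\tau$-continuous, and $\widehat\tau|_G\subset\tau$.
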